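\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\KS}{\mathrm{KS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

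\title{Killip--Simon problem and the gradient of a sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Killip and Simon characterized the spectral measures of those Jacobi matrices which differ from the free one by a Hilbert--Schmidt operator. With Damanik they treated periodic backgrounds, and Yuditskii reached an arbitrary finite system of intervals by building a theory of GMP matrices and of the Jacobi flow on them. We give a short proof of Yuditskii's theorem which stays within scalar Jacobi matrices and assumes no earlier Killip--Simon theorem. The sum rule functional of an $N\times N$ Jacobi matrix is bounded below and has bounded Hessian, uniformly in $N$. Hence a bound on the functional is also an $\ell^2$ bound on its gradient. As the weight in the sum rule varies, these gradients run through the equations of the isospectral torus. The converse follows from the same lower bound, by traversing a path on the torus in both directions.
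\end{abstract}

\section{Introduction}

\subsection{Main result}

Let $J_+$ be a bounded Jacobi matrix in $\ell^2_+$,
$$
J_+e_n=a(n)e_{n-1}+b(n)e_n+a(n+1)e_{n+1},\qquad a(n)>0,\quad b(n)\in\bbR,
$$
where the first term is absent for $n=0$. We write $\sigma$ for its spectral measure at $e_0$, $\sigma'$ for the density of the absolutely continuous part of $\sigma$, and $P_n$ for the orthonormal polynomials. Let
$$
E=[\bb_0,\ba_0]\setminus\bigcup_{j=1}^g(\ba_j,\bb_j)
$$
be a union of $g+1$ disjoint nondegenerate closed intervals, called bands.

\begin{definition}
The \emph{Killip--Simon class} $\KS(E)$ consists of those $J_+$ for which $\sigma$ is supported on $E\cup X$, with $X$ at most countable, and
\begin{equation}\label{ks}
\int_E|\log\sigma'(x)|\sqrt{\dist(x,\bbR\setminus E)}\,dx+\sum_{x_k\in X}\dist(x_k,E)^{3/2}<\infty.
\end{equation}
\end{definition}

The Killip--Simon problem is to describe this class in terms of $a(n)$ and $b(n)$.

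\smallskip\noindent
\textit{(1) Killip--Simon Theorem} \cite{KS}. $J_+\in\KS([-2,2])$ if and only if the sequences $a(n)-1$ and $b(n)$ are square summable.

\smallskip
For several intervals the free matrix is replaced by a $g$-dimensional family.

\smallskip\noindent
\textit{(2) The isospectral torus}, see \cite[Chapter 9]{T}. Let $\theta$ be the Riemann theta function of the hyperelliptic curve branched at the endpoints of the bands. For $\alpha\in\bbR^g/\bbZ^g$ put
\begin{equation}\label{theta}
\cA(\alpha)=\bar a^2\,\frac{\theta(\alpha+\mu+\bar\alpha)\theta(\alpha-\mu+\bar\alpha)}{\theta(\alpha+\bar\alpha)^2},\qquad
\cB(\alpha)=\bar b+\partial_\xi\log\frac{\theta(\alpha-\mu+\bar\alpha)}{\theta(\alpha+\bar\alpha)},
\end{equation}
with the usual constants $\bar a,\bar b,\bar\alpha,\xi$ and frequency vector $\mu\in\bbR^g/\bbZ^g$, all determined by $E$. The two-sided Jacobi matrices $J(\alpha)$ with coefficients
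$$
a(n)^2=\cA(\alpha-\mu n),\qquad b(n)=\cB(\alpha-\mu n),\qquad n\in\bbZ,
$$
form the class $J(E)$ of finite gap matrices with spectrum $E$.

\smallskip\noindent
\textit{(3) Damanik--Killip--Simon Theorem} \cite{DKS}. Suppose that $E$ is the spectrum of a periodic Jacobi matrix with all gaps open, and fix $\eta\in(0,1)$. Then $J_+\in\KS(E)$ if and only if
\begin{equation}\label{dks}
\sum_{n\ge1}\ \inf_{\alpha}\ \sum_{k\ge0}\eta^{2k}\Big(\big|a(n+k)-\sqrt{\cA(\alpha-\mu k)}\big|^2+\big|b(n+k)-\cB(\alpha-\mu k)\big|^2\Big)<\infty.
\end{equation}

Two arbitrary intervals were treated by Eichinger, Puchhammer and Yuditskii \cite{EPY}. The general answer is the main theorem of \cite{Y}, and our purpose is to give a new proof of it.

\begin{theorem}[Yuditskii]\label{main}
For every finite system of intervals $E$, the inclusion $J_+\in\KS(E)$ is equivalent to the existence of $\epsilon_\alpha\in\ell^2_+(\bbR^g)$ and $\epsilon_a,\epsilon_b\in\ell^2_+$ with
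\begin{equation}\label{param}
a(n)^2=\cA\Big(\sum_{k=0}^n\epsilon_\alpha(k)-\mu n\Big)+\epsilon_a(n),\qquad
b(n)=\cB\Big(\sum_{k=0}^n\epsilon_\alpha(k)-\mu n\Big)+\epsilon_b(n).
\end{equation}
\end{theorem}

\begin{remark}
Apart from textbook analysis we quote two facts. One is the classical description of the unperturbed matrices $J(\alpha)$, stated as Theorem \ref{classical}. The other is the lower semicontinuity of relative entropy. Results (1) and (3) are not used; they are recovered in Remarks \ref{oneband} and \ref{remdks}.
\end{remark}

\subsection{Ideas of the proof and plan of the paper}

The proof of (3) applies a block version of the Killip--Simon theorem to $\Delta(J_+)$, where $\Delta$ is the discriminant. For general $E$, Yuditskii replaces $\Delta$ by a rational function. To keep $\Delta(J)$ banded he passes to a new class of operators, the GMP matrices. He then carries the information back to Jacobi matrices along a discrete integrable flow. We know of no other proof of Theorem \ref{main}. Ours uses neither the block theorem nor these constructions. It rests on three observations about the functional
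$$
H(M)=\tr V(M)-2\sum_{n=1}^{N-1}\log a(n)
$$
of an $N\times N$ Jacobi matrix $M$, where $V$ is a potential whose equilibrium measure lives on $E$.

The \textit{first observation} is that $H\ge-C_0$ on all finite Jacobi matrices, and that $J_+\in\KS(E)$ exactly when $H$ is bounded on the truncations of $J_+$. Statements of this type are known. For one interval they are due to Nazarov, Peherstorfer, Volberg and Yuditskii \cite{NPVY}, who also exploit a uniform lower bound. For several intervals and polynomial $V$, Gamboa, Nagel and Rouault \cite[Theorem 3.1]{GNR} obtained such a criterion by large deviations. Theirs is the closest earlier result to our approach; it leaves the condition on the coefficients in implicit form. We need non-polynomial $V$ as well, and give a short direct proof.

The real difficulty is to decode the boundedness of $H$, which is not visibly a sum of squares. The \textit{second observation} is that no sum of squares is needed. A function with bounded Hessian which is bounded below by $-C_0$ satisfies
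$$
\|\nabla H\|^2\le C(H+C_0),
$$
with $C$ independent of the dimension. This elementary inequality is familiar from Glaeser \cite{G} and from the analysis of gradient descent. The equations $\nabla H=0$ are the string (Freud), or stationary Toda, equations. We apply the inequality to many potentials $V$ and find that \emph{all} the equations of $J(E)$ hold up to $\ell^2$ errors.

The \textit{third observation} gives the converse. If the phase in \eqref{param} drifts along a path, then, up to a bounded error, $H$ is the integral of a fixed one-form along this path. Reversing the path changes the sign of the integral, so the lower bound for $H$ turns into an upper bound.

Section \ref{s2} recalls what we need about $J(E)$. Sections \ref{s3} and \ref{s4} contain the first and second observations. In Section \ref{s5} we solve the approximate equations and prove the converse.

\subsection{Approximate equations of the isospectral torus}

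For a one- or two-sided Jacobi matrix $J$ consider the Laurent series at infinity
\begin{equation}\label{GK}
\begin{aligned}
G_n(z)&=\langle(z-J)^{-1}e_n,e_n\rangle=\frac1z+\frac{b(n)}{z^2}+\dots,\\
K_n(z)&=1+2a(n)\langle(z-J)^{-1}e_{n-1},e_n\rangle=1+\frac{2a(n)^2}{z^2}+\dots
\end{aligned}
\end{equation}
In the one-sided case $K_n$ is defined for $n\ge1$. For a Laurent series $f$ we denote by $[f]_+$ its polynomial part and by $[f]_{-1}$ the coefficient of $1/z$. Let
$$
R(z)=\prod_{j=0}^g(z-\ba_j)(z-\bb_j),
$$
and let $\sqrt R\sim z^{g+1}$ be the branch analytic in $\bbC\setminus E$. It is real on $\bbR\setminus E$. On $E$ we have $\sqrt R(x+i0)=\pm i\sqrt{|R(x)|}$, where the sign alternates from band to band.

For $J\in J(E)$ the products $\sqrt R\,G_n$ and $\sqrt R\,K_n$ are polynomials. The central step of our proof is that for $J_+\in\KS(E)$ they are polynomials up to square summable errors.

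\begin{theorem}\label{key}
If $J_+\in\KS(E)$, then for every real polynomial $Q$
\begin{equation}\label{res}
\big\{[Q\sqrt R\,G_n]_{-1}\big\}_{n\ge1}\in\ell^2,\qquad \big\{[Q\sqrt R\,K_n]_{-1}\big\}_{n\ge1}\in\ell^2.
\end{equation}
\end{theorem}

\section{Resolvent functions and the class $J(E)$}\label{s2}

Everything in this section is standard.

\begin{lemma}
For any Jacobi matrix ($n\ge1$ in the one-sided case),
\begin{equation}\label{ident}
K_n^2-4a(n)^2G_{n-1}G_n=1,\qquad K_n+K_{n+1}=2(z-b(n))G_n.
\end{equation}
\end{lemma}

\begin{proof}
For $\Im z>0$ let $u_\pm$ be the solutions of the three-term recurrence which are square summable at $\pm\infty$; in the one-sided case take $u_-(n)=P_n(z)$. Normalize their Wronskian by
$a(n)(u_-(n)u_+(n-1)-u_-(n-1)u_+(n))=1$.
Then $\langle(z-J)^{-1}e_m,e_n\rangle=u_-(m)u_+(n)$ for $m\le n$, and therefore
\begin{equation}\label{weyl}
K_n-1=2a(n)u_-(n-1)u_+(n),\qquad K_n+1=2a(n)u_-(n)u_+(n-1).
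\end{equation}
The product of these relations is the first identity. The second is the $(n,n)$ entry of $(z-J)(z-J)^{-1}=I$.
\end{proof}

Let $G_n^\alpha,K_n^\alpha$ be the functions \eqref{GK} of $J(\alpha)$. Clearly $G_n^\alpha=G_0^{\alpha-\mu n}$ and $K_n^\alpha=K_0^{\alpha-\mu n}$. Over each gap the real curve $y^2=R(x)$ has a smooth oval
$$
\cO_j=\{(x,y)\in\bbR^2:\ \ba_j\le x\le\bb_j,\ y^2=R(x)\},\qquad j=1,\dots,g.
$$

\begin{theorem}[{see \cite[Chapters 8, 9]{T}}]\label{classical}
The functions $\cA>0$ and $\cB$ are real and smooth on $\bbR^g/\bbZ^g$. The products
$$
U_\alpha=\sqrt R\,G_0^\alpha,\qquad W_\alpha=\sqrt R\,K_0^\alpha
$$
are polynomials, and $U_\alpha(z)=\prod_{j=1}^g(z-x_j(\alpha))$ with $x_j(\alpha)\in[\ba_j,\bb_j]$. The map
\begin{equation}\label{divisor}
\alpha\mapsto\big\{\big(x_j(\alpha),W_\alpha(x_j(\alpha))\big)\big\}_{j=1}^g
\end{equation}
is a diffeomorphism of $\bbR^g/\bbZ^g$ onto $\cO_1\times\dots\times\cO_g$.
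\end{theorem}

This is the Jacobi inversion which underlies \eqref{theta}; see also \cite{M}. The points in \eqref{divisor} are the Dirichlet data of $J(\alpha)$. Up to a sign and a fixed translation, the inverse of \eqref{divisor} is the Abel map. With respect to the nowhere vanishing forms $dx_j/y_j$ on $\cO_j$, its Jacobian is a nonzero constant times the Vandermonde determinant of $x_1,\dots,x_g$, and so does not vanish.

\begin{lemma}\label{torusmeasure}
Let $\sigma_\alpha$ be the spectral measure of the restriction $J(\alpha)_+$ of $J(\alpha)$ to $\ell^2_+$. Then $\sigma_\alpha'\ge c\sqrt{|R|}$ on $E$, with $c>0$ independent of $\alpha$. Outside $E$ the support of $\sigma_\alpha$ has at most $g$ points, all in the gaps.
\end{lemma}

\begin{proof}
The restriction of $u_+$ to $n\ge0$ satisfies $(z-J(\alpha)_+)u_+=a(0)u_+(-1)e_0$. Hence, by \eqref{weyl},
$$
\int\frac{d\sigma_\alpha(x)}{z-x}=\frac{u_+(0)}{a(0)u_+(-1)}=\frac{K_0^\alpha-1}{2\cA(\alpha)G_{-1}^\alpha}=\frac{W_\alpha-\sqrt R}{2\cA(\alpha)U_{\alpha+\mu}}.
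$$
The denominator is uniformly bounded on $E$, and its $g$ zeros lie in the closed gaps.
\end{proof}

\section{Spectral conditions and finite matrices}\label{s3}

\subsection{Weights and potentials}

Put $\rho(x)=\dist(x,E)^{3/2}$. We write $f_1\asymp f_2$ if each of the two functions is bounded by a constant multiple of the other.

\begin{definition}
A real polynomial $Q$ is \emph{admissible} if the weight
$$
w(x)=\frac1{2\pi}\Im\,(Q\sqrt R)(x+i0),
$$
which vanishes off $E$, satisfies $\int w\,dx=1$ and $w\ge c\sqrt{|R|}$ on $E$ for some $c>0$. For such $Q$ we set $T=[Q\sqrt R]_+$.
\end{definition}

The function $Q\sqrt R-T$ is bounded and analytic in $\bbC\setminus E$ and vanishes at infinity. By the Cauchy formula,
\begin{equation}\label{cauchy}
Q(z)\sqrt{R(z)}=T(z)-2\int\frac{w(y)\,dy}{z-y}=T(z)-\frac2z+O(z^{-2}).
\end{equation}

\begin{lemma}\label{potential}
{\rm(i)} For each admissible $Q$ there is $V\in C^\infty(\bbR)$ such that $V'=T$ in a neighborhood of $E$ and
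\begin{equation}\label{V}
V(x)=2\int\log|x-y|\,w(y)\,dy+F(x),
\end{equation}
where $F\ge0$ and $F\asymp\rho$ on every bounded interval.

{\rm(ii)} There is an admissible $Q_0$ of degree $g$ for which one can take $V'=T$ on all of $\bbR$.

{\rm(iii)} The admissible polynomials span the space of all real polynomials.
\end{lemma}

\begin{proof}
(i) The function $Q\sqrt R$ is continuous in the closed upper half-plane. So, by \eqref{cauchy}, the logarithmic potential in \eqref{V} is $C^1$ on $\bbR$. Its derivative is $T$ on $E$ and $T-Q\sqrt R$ off $E$. Put $F=0$ on $E$, and for $x\notin E$ close to an endpoint $s$ of a band put
\begin{equation}\label{F}
F(x)=\int_s^xQ(t)\sqrt{R(t)}\,dt.
\end{equation}
By admissibility, $Q\sqrt R\sim c_s\sqrt{z-s}$ at the right end of a band and $Q\sqrt R\sim-c_s\sqrt{s-z}$ at the left end, with $c_s>0$. In both cases $F(x)\sim\frac23c_s|x-s|^{3/2}$. Continue $F$ in any way to a smooth positive function on $\bbR\setminus E$, and define $V$ by \eqref{V}. Then $V'=T$ near $E$, and $V$ is smooth off $E$.

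(ii) Choose a real $Q_0\ne0$ of degree at most $g$ satisfying the $g$ linear conditions $\int_{\ba_j}^{\bb_j}Q_0\sqrt R\,dt=0$. It changes sign inside each gap, so it has one simple zero in each gap and no other zeros. Its sign thus alternates from band to band, and after multiplication by a constant it is admissible. Now use \eqref{F} on the whole of each component of $\bbR\setminus E$. On a gap this function vanishes at both ends and has only one critical point, so it is positive. On the two unbounded components it has no critical points and is again positive.

(iii) For each $k\ge0$ and small $|t|$, the polynomial $Q_0+tz^k$ is a positive multiple of an admissible one.
\end{proof}

\subsection{The functional $H$}

Fix an admissible $Q$, and $V$, $F$ as in Lemma \ref{potential}. For a probability measure $\nu$ on $\bbR$ let
$$
\cS(\nu)=\int_Ew\log\frac{w}{\nu'}\,dx\in[0,\infty]
$$
be the relative entropy of $w\,dx$ with respect to $\nu$. It is lower semicontinuous: $\cS(\nu)\le\liminf\cS(\nu_N)$ if $\nu_N\to\nu$ weakly, see e.g.\ \cite[Section 5]{KS}. Since $w\asymp\sqrt{\dist(x,\bbR\setminus E)}$, $\log^+\sigma'\le\sigma'$, and $J_+$ has simple spectrum, condition \eqref{ks} takes the form
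\begin{equation}\label{ks2}
J_+\in\KS(E)\quad\Longleftrightarrow\quad\cS(\sigma)+\tr\rho(J_+)<\infty.
\end{equation}

Let $M$ be an $N\times N$ Jacobi matrix with diagonal $b(0),\dots,b(N-1)$ and off-diagonal entries $a(1),\dots,a(N-1)>0$. Let $M'$ be $M$ without its last row and column, and put
$$
q(z)=\frac{\det(z-M)}{a(1)\cdots a(N-1)},\qquad p(z)=\frac{\det(z-M')}{a(1)\cdots a(N-1)}.
$$
Summing \eqref{V} over the eigenvalues of $M$, we get the only sum rule that we need:
\begin{equation}\label{sumrule}
H(M):=\tr V(M)-2\sum_{n=1}^{N-1}\log a(n)=\int w\log q^2\,dx+\tr F(M).
\end{equation}

By $J_N$ we denote the compression of a Jacobi matrix to the span of $e_0,\dots,e_{N-1}$. For fixed $m,n$ and continuous $f$,
\begin{equation}\label{conv}
\langle f(J_N)e_m,e_n\rangle\to\langle f(J_+)e_m,e_n\rangle,\qquad N\to\infty,
\end{equation}
because this holds for polynomials.

The measures in the next lemma come from Simon's analog of Carmona's formula \cite{S}.

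\begin{lemma}\label{lower}
The measure $d\nu_M=\dfrac{dx}{\pi(p^2+q^2)}$ is a probability measure, and $\nu_{J_N}\to\sigma$ weakly. There is a constant $C_0$, depending only on $w$, such that for every finite Jacobi matrix
\begin{equation}\label{low}
H(M)\ge\cS(\nu_M)+\tr F(M)-C_0\ge-C_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\widetilde M$ be $M$ with $b(N-1)$ replaced by $b(N-1)-i$. It has no eigenvalues with $\Im z\ge0$: an eigenvector would have last coordinate zero, and would then vanish by the recurrence. For $\Im z\ge0$ put $u=(\widetilde M-z)^{-1}e_0$ and $r(z)=\langle u,e_0\rangle=\langle u,(\widetilde M-z)u\rangle$. Then
$$
\Im r(z)=|u_{N-1}|^2+\|u\|^2\Im z,\qquad |u_{N-1}|=|q(z)+ip(z)|^{-1},
$$
the latter by Cramer's rule. Since $r(z)\sim-1/z$ at infinity, $r$ is the Stieltjes transform of a probability measure, and this measure is $\nu_M$. For $M=J_N$ the Neumann series shows that $r(z)\to\langle(J_+-z)^{-1}e_0,e_0\rangle$ for large $|z|$. This implies weak convergence.

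The function $h=p/q=\langle(z-M)^{-1}e_{N-1},e_{N-1}\rangle$ has negative imaginary part in the upper half-plane. So $\log(1+ih)=i/z+O(z^{-2})$ is analytic there, with only logarithmic singularities on $\bbR$. Integrating it around a large half-disk and taking real parts gives $\int_\bbR\log(1+h^2)\,dx=2\pi$. Hence
\begin{align*}
\int w\log q^2\,dx&=\int w\log(p^2+q^2)\,dx-\int w\log(1+h^2)\,dx\\
&\ge\cS(\nu_M)-\int w\log(\pi w)\,dx-2\pi\|w\|_\infty,
\end{align*}
and \eqref{low} follows from \eqref{sumrule}.
\end{proof}

The upper bound combines Szeg\H o's use of Jensen's inequality with a standard count of eigenvalues in gaps, cf.\ \cite[Section 3]{CSZ}.

\begin{lemma}\label{upper}
If $J_+\in\KS(E)$, then for all $N$
\begin{equation}\label{up}
H(J_N)\le2\log a(N)+\cS(\sigma)+C\big(1+\tr\rho(J_+)\big),
\end{equation}
where $C$ depends only on $E$, $F$ and an upper bound for $\|J_+\|$.
\end{lemma}

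\begin{proof}
For $M=J_N$ we have $q=a(N)P_N$. By Jensen's inequality,
$$
\int w\log P_N^2\,dx-\cS(\sigma)=\int_E w\log\frac{P_N^2\sigma'}{w}\,dx\le\log\int P_N^2\,d\sigma=0.
$$
It remains to show that $\tr\rho(J_N)\le\tr\rho(J_+)+C$.

Suppose that $J_N$ has $k$ eigenvalues in an interval $I=(x-\delta,x+\delta)$. In the span of their eigenvectors, the condition $u_{N-1}=0$ defines a subspace of dimension at least $k-1$. Its nonzero vectors satisfy $J_+u=J_Nu$, and so $\|(J_+-x)u\|<\delta\|u\|$. Thus the spectral projection of $J_+$ for $I$ is injective on this subspace and has rank at least $k-1$.

For $s>0$ the set $\{x:\ |x|<\|J_+\|+1,\ \rho(x)>s\}$ consists of at most $g+2$ open intervals. So it contains at most $g+2$ more eigenvalues of $J_N$ than of $J_+$. It is empty for large $s$, and integration in $s$ completes the proof.
\end{proof}

\begin{proposition}\label{gem}
{\rm(i)} $J_+\in\KS(E)$ if and only if $\sup_NH(J_N)<\infty$.

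{\rm(ii)} If $J_+\in\KS(E)$, then $\inf_na(n)>0$.

{\rm(iii)} $\sup_{\alpha,N}H(J(\alpha)_N)<\infty$.
\end{proposition}

\begin{proof}
Estimate \eqref{up} gives the ``only if'' part of (i). Together with $H\ge-C_0$ it gives (ii), and together with Lemma \ref{torusmeasure} it gives (iii). For the ``if'' part we use semicontinuity, as in \cite{KS}. By \eqref{conv} and Fatou's lemma, $\tr F(J_+)\le\liminf\tr F(J_N)$. So Lemma \ref{lower} yields
$$
\cS(\sigma)+\tr F(J_+)\le\liminf_{N\to\infty}H(J_N)+C_0.
$$
Since $F\asymp\rho$ on the spectrum of $J_+$, we conclude by \eqref{ks2}.
\end{proof}

\begin{remark}\label{oneband}
For $E=[-2,2]$ and $Q=1$ we can take $V(x)=x^2/2-1$. Then
$H=\frac12\sum b(n)^2+\sum(a(n)^2-1-\log a(n)^2)-1$, and part (i) is already the Killip--Simon theorem.
\end{remark}

\section{Theorem \ref{key}: one step against the gradient}\label{s4}

We regard $H$ as a function of the vector $c=\{c_n\}_{n=0}^{N-1}$, where $c_n=(a(n),b(n))$ and the first component of $c_0$ is omitted. We write $\|c\|$ for the Euclidean norm and $\nabla_nH$ for the gradient with respect to $c_n$. Let $\cM_\kappa$ be the set of finite Jacobi matrices with $1/\kappa\le a(n)\le\kappa$ and $|b(n)|\le\kappa$.

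\begin{lemma}\label{taylor}
The gradient of $H$ is given by
\begin{equation}\label{grad}
\frac{\partial H}{\partial b(n)}=\langle V'(M)e_n,e_n\rangle,\qquad
a(n)\frac{\partial H}{\partial a(n)}=2a(n)\langle V'(M)e_{n-1},e_n\rangle-2.
\end{equation}
If $M,\widehat M\in\cM_\kappa$ have the same size $N$ and coefficient vectors $c,\hat c$, then
\begin{equation}\label{tay}
\big|H(\widehat M)-H(M)-\nabla H(M)\cdot(\hat c-c)\big|\le C_\kappa\|\hat c-c\|^2,
\end{equation}
with $C_\kappa$ independent of $N$.
\end{lemma}

\begin{proof}
We use the computation behind Klein's inequality. Let $\{v_i\}$ and $\{\hat v_j\}$ be orthonormal eigenbases of $M$ and $\widehat M$, with eigenvalues $\lambda_i,\hat\lambda_j\in[-3\kappa,3\kappa]$. Then
$$
\tr\big(V(\widehat M)-V(M)-V'(M)(\widehat M-M)\big)
=\sum_{i,j}|\langle v_i,\hat v_j\rangle|^2\big(V(\hat\lambda_j)-V(\lambda_i)-V'(\lambda_i)(\hat\lambda_j-\lambda_i)\big).
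$$
In absolute value this is at most $\frac12\max_{|x|\le3\kappa}|V''(x)|$ times
$$
\sum_{i,j}|\langle v_i,\hat v_j\rangle|^2(\hat\lambda_j-\lambda_i)^2=\tr(\widehat M-M)^2\le2\|\hat c-c\|^2.
$$
Adding Taylor's formula for the terms $\log a(n)$, we obtain both claims.
\end{proof}

The expressions \eqref{grad} should be compared with the residues in \eqref{res}. By \eqref{GK} and \eqref{cauchy}, for any Jacobi matrix $J$ and any admissible $Q$,
\begin{equation}\label{resgrad}
[Q\sqrt R\,G_n]_{-1}=\langle T(J)e_n,e_n\rangle,\qquad
[Q\sqrt R\,K_n]_{-1}=2a(n)\langle T(J)e_{n-1},e_n\rangle-2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{key}]
The claim is linear in $Q$, so by Lemma \ref{potential}(iii) we may assume that $Q$ is admissible. By Proposition \ref{gem}(ii) all $J_N$ lie in one set $\cM_\kappa$. By \eqref{grad} the components of $\nabla H(J_N)$ are then uniformly bounded. Hence there is $t>0$, independent of $N$, such that $tC_{2\kappa}\le\frac12$ and the matrix $\widehat M$ with coefficients $c-t\nabla H(J_N)$ lies in $\cM_{2\kappa}$. By \eqref{low} and \eqref{tay},
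$$
-C_0\le H(\widehat M)\le H(J_N)-\frac t2\|\nabla H(J_N)\|^2.
$$
Thus $\sup_N\|\nabla H(J_N)\|<\infty$, by Proposition \ref{gem}(i). Let $N\to\infty$. By \eqref{grad}, \eqref{conv} and Fatou's lemma, the sequences
$$
\langle V'(J_+)e_n,e_n\rangle\qquad\text{and}\qquad2a(n)\langle V'(J_+)e_{n-1},e_n\rangle-2
$$
are square summable.

Finally, $V'=T$ in a neighborhood of $E$, and outside this neighborhood the spectrum of $J_+$ consists of finitely many simple eigenvalues. So $V'(J_+)-T(J_+)$ has finite rank, and its matrix entries are square summable. We may therefore replace $V'$ by $T$ and apply \eqref{resgrad}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\subsection{From the measure to the coefficients}

By Theorem \ref{key}, this direction reduces to the following algebraic statement.

\begin{proposition}\label{solve}
If a bounded Jacobi matrix $J_+$ satisfies \eqref{res} for all $Q$, then it has a representation \eqref{param}.
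\end{proposition}

\begin{proof}
Finitely many $n$ do not affect \eqref{param}, so we consider only large $n$. All sequences of Laurent series below have bounded degree, and each of their coefficients is bounded in $n$. For two such sequences we write $f_n\equiv\tilde f_n$ if each coefficient of $f_n-\tilde f_n$ is square summable in $n$. We use the same notation for numbers. These relations can be added and multiplied.

Let $U_n=[\sqrt R\,G_n]_+$ and $W_n=[\sqrt R\,K_n]_+$. These are real monic polynomials of degrees $g$ and $g+1$. Taking $Q=1,z,z^2,\dots$ in \eqref{res}, and then using \eqref{ident}, we get
\begin{equation}\label{approx}
\sqrt R\,G_n\equiv U_n,\qquad\sqrt R\,K_n\equiv W_n,\qquad W_n^2-4a(n)^2U_{n-1}U_n\equiv R.
\end{equation}

\textit{Step 1: the zeros of $U_n$.} Let $U$ be a limit point of $\{U_n\}$. Each $G_n$ has the form $\int(z-x)^{-1}d\tau(x)$, with a probability measure $\tau$ on the spectrum of $J_+$. By \eqref{approx} and weak compactness, so does $U/\sqrt R$. Hence $\Im(U/\sqrt R)(x+i0)\le0$ inside the bands. This means that $U\ge0$ and $U\le0$ on alternate bands, so $U$ has a zero in each of the $g$ disjoint closed gaps. These zeros are simple, since $\deg U=g$. It follows that for large $n$ the zeros $x_{1,n},\dots,x_{g,n}$ of $U_n$ are real and can be numbered so that $\dist(x_{j,n},[\ba_j,\bb_j])\to0$.

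\textit{Step 2: the choice of $\alpha_n$.} Put $y_{j,n}=W_n(x_{j,n})$. The last relation in \eqref{approx} gives
$$
y_{j,n}^2-R(x_{j,n})\equiv0.
$$
In particular the points $(x_{j,n},y_{j,n})$ approach $\cO_j$. Since $R$ has simple zeros, the gradient of $y^2-R(x)$ does not vanish on $\cO_j$. So near $\cO_j$ the distance to $\cO_j$ is at most $C|y^2-R(x)|$. Let $\alpha_n$ correspond, by Theorem \ref{classical}, to points of the ovals nearest to $(x_{j,n},y_{j,n})$. Then
$$
x_{j,n}\equiv x_j(\alpha_n),\qquad W_n(x_j(\alpha_n))\equiv y_{j,n}\equiv W_{\alpha_n}(x_j(\alpha_n)).
$$
The first relation gives $U_n\equiv U_{\alpha_n}$. Next, $K_n-K_0^{\alpha_n}=O(z^{-2})$, so $W_n-W_{\alpha_n}$ has degree at most $g-1$. Lagrange interpolation at the uniformly separated nodes $x_j(\alpha_n)$ gives $W_n\equiv W_{\alpha_n}$. Thus
\begin{equation}\label{close}
G_n\equiv G_0^{\alpha_n},\qquad K_n\equiv K_0^{\alpha_n}.
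\end{equation}
Comparing the coefficients of $z^{-2}$, see \eqref{GK}, we obtain
\begin{equation}\label{ab}
b(n)\equiv\cB(\alpha_n),\qquad a(n)^2\equiv\cA(\alpha_n).
\end{equation}

\textit{Step 3: the increments of $\alpha_n$.} We apply \eqref{ident} both to $J_+$ and to $J(\alpha_n)$. The second identity, with \eqref{close} and \eqref{ab}, gives $K_{n+1}\equiv K_1^{\alpha_n}$. In particular $a(n+1)^2\equiv\cA(\alpha_n-\mu)$. The first identity then gives
$$
4\cA(\alpha_n-\mu)G_0^{\alpha_n}G_{n+1}\equiv K_{n+1}^2-1\equiv4\cA(\alpha_n-\mu)G_0^{\alpha_n}G_1^{\alpha_n}.
$$
The reciprocal of $\cA(\alpha_n-\mu)G_0^{\alpha_n}$ has coefficients bounded in $n$, so $G_{n+1}\equiv G_1^{\alpha_n}$. Comparison with \eqref{close} at $n+1$ shows that
$$
U_{\alpha_{n+1}}\equiv U_{\alpha_n-\mu},\qquad W_{\alpha_{n+1}}\equiv W_{\alpha_n-\mu}.
$$
Since the gaps are separated, $|x_j(\alpha)-x_j(\alpha')|\le C|(U_{\alpha'}-U_\alpha)(x_j(\alpha))|$ for all $\alpha,\alpha'$. So the images of $\alpha_{n+1}$ and $\alpha_n-\mu$ under \eqref{divisor} are at square summable distances. The inverse of \eqref{divisor} is smooth on a compact manifold, hence Lipschitz, and therefore
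$$
\sum_n\dist^2(\alpha_{n+1},\alpha_n-\mu)<\infty.
$$

Choose the finitely many missing $\alpha_n$ arbitrarily. Let $\epsilon_\alpha(0)\in\bbR^g$ represent $\alpha_0$, and let $\epsilon_\alpha(n+1)$ be a shortest representative of $\alpha_{n+1}-\alpha_n+\mu$. Then $\epsilon_\alpha\in\ell_+^2(\bbR^g)$ and $\alpha_n=\sum_{k=0}^n\epsilon_\alpha(k)-\mu n$, so \eqref{ab} is \eqref{param}.
\end{proof}

\subsection{From the coefficients to the measure}

From now on $H$ is built from the polynomial $Q_0$ of Lemma \ref{potential}(ii), so that $V'=T$ is a polynomial of degree $2g+1$. Put $L=2g+2$. For $\beta\in\bbR^g$ let
$$
\gamma_n(\beta)=\big(\sqrt{\cA(\beta-\mu n)},\ \cB(\beta-\mu n)\big)
$$
be the $n$-th pair of coefficients of $J(\beta)$. The derivatives of $\gamma_n$ are bounded uniformly in $n$ and $\beta$. For a sequence of phases $\bbeta=(\beta_0,\dots,\beta_{N-1})$ in $\bbR^g$, let $M[\bbeta]$ be the $N\times N$ Jacobi matrix with $c_n=\gamma_n(\beta_n)$, and let
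$$
\cD(\bbeta)=\sum_{k=0}^{N-2}|\beta_{k+1}-\beta_k|^2.
$$

All the matrices $M[\bbeta]$ lie in one set $\cM_\kappa$. On this set, by \eqref{grad}, $\nabla_nH$ depends only on the $c_m$ with $|m-n|\le L$, and it is bounded and Lipschitz uniformly in $n$ and $N$. If $L\le n<N-L$ and these $c_m$ are the coefficients of a single matrix $J(\beta)$, then $\nabla_nH=0$. Indeed, the expressions \eqref{grad} then equal the residues \eqref{resgrad} for $J(\beta)$, which vanish by Theorem \ref{classical}. Consequently
\begin{equation}\label{local}
|\nabla_nH(M[\bbeta])|\le
\begin{cases}
C\max\limits_{|m-n|\le L}|\beta_m-\beta_n|&\text{if }L\le n<N-L,\\
C&\text{for all }n.
\end{cases}
\end{equation}

\begin{lemma}\label{drift}
$H(M[\bbeta])\le C(1+\cD(\bbeta))$, where $C$ depends only on $E$.
\end{lemma}

\begin{proof}
Let $\beta(t)$, $0\le t\le N-1$, be the piecewise linear interpolation of $\bbeta$, and let $\Gamma$ be the corresponding oriented path in $\bbR^g$. Put $\delta_k=|\beta_{k+1}-\beta_k|$, with $\delta_k=0$ for $k\ge N-1$. Let $M_t$ be the matrix whose phase at site $n$ is $\beta(\max(n,t))$. It joins $M_0=M[\bbeta]$ to $M_{N-1}=J(\beta_{N-1})_N$. For $k<t<k+1$ the sites $0,\dots,k$ share the phase $\beta(t)$, the other sites are at rest, and
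\begin{equation}\label{deriv}
\frac d{dt}H(M_t)=\sum_{n=0}^k\nabla_nH(M_t)\cdot\frac d{dt}\gamma_n(\beta(t)).
\end{equation}
By \eqref{local} the terms with $L\le n\le k-L$ vanish. At most $2L$ terms remain, each of size $O(\delta_k)$.

Introduce the one-form
$$
\omega=\sum_{n=0}^{L-1}\nabla_nH\big(J(\beta)_{2L}\big)\cdot d\gamma_n(\beta)
$$
on $\bbR^g$. It has bounded coefficients and depends neither on $N$ nor on $\bbeta$. If $2L\le k<N-L$, the terms of \eqref{deriv} with $n<L$ add up to $\omega_{\beta(t)}(\dot\beta(t))$. By \eqref{local}, those with $k-L<n\le k$ are $O(\delta_k(\delta_k+\dots+\delta_{k+L}))$. There are at most $3L$ other values of $k$, and for them both \eqref{deriv} and $\omega_{\beta(t)}(\dot\beta(t))$ are $O(\delta_k)=O(1+\delta_k^2)$. Integration in $t$ gives
$$
H\big(J(\beta_{N-1})_N\big)-H(M[\bbeta])=\int_\Gamma\omega+O(1+\cD(\bbeta)).
$$
By Proposition \ref{gem}(iii),
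$$
H(M[\bbeta])\le-\int_\Gamma\omega+C(1+\cD(\bbeta)).
$$
This holds for every sequence of phases. The reversed sequence $\bbeta^*=(\beta_{N-1},\dots,\beta_0)$ has the same $\cD$ and the opposite path. So, using \eqref{low},
$$
-C_0\le H(M[\bbeta^*])\le\int_\Gamma\omega+C(1+\cD(\bbeta)).
$$
Adding the last two displays proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Assume \eqref{param}. Put $\beta_n=\sum_{k=0}^n\epsilon_\alpha(k)$ and $\bbeta=(\beta_0,\dots,\beta_{N-1})$. Then $\cD(\bbeta)\le\|\epsilon_\alpha\|^2$. By Lemma \ref{drift} and \eqref{local}, both $H(M[\bbeta])$ and $\|\nabla H(M[\bbeta])\|$ are bounded uniformly in $N$.

Since $a(n)>0$, $\min\cA>0$ and $\epsilon_a(n)\to0$, all the matrices $J_N$ and $M[\bbeta]$ lie in one set $\cM_\kappa$. Their coefficient vectors differ in norm by at most $C(\|\epsilon_a\|+\|\epsilon_b\|)$. By \eqref{tay}, $\sup_NH(J_N)<\infty$, and Proposition \ref{gem}(i) gives $J_+\in\KS(E)$.
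\end{proof}

\begin{remark}\label{remdks}
For every $E$ and bounded $J_+$, condition \eqref{dks} is equivalent to \eqref{param}. Assume \eqref{param}, and take $\alpha=\beta_n-\mu n$ in the $n$-th term of \eqref{dks}. For fixed $k$ the two differences have $\ell^2$ norm $O(1+k)$ as sequences in $n$, so the sum converges. Conversely, fix $Q$. For a suitable $m$, the residues \eqref{res} at site $n+m$ are fixed polynomials in $c_n,\dots,c_{n+2m}$ which vanish on $J(E)$. Their squares are therefore at most a constant times the $n$-th term of \eqref{dks}, and Proposition \ref{solve} applies.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CSZ}
J.~S. Christiansen, B.~Simon, and M.~Zinchenko, \emph{Finite gap Jacobi matrices, II. The Szeg\H o class}, Constr. Approx. \textbf{33} (2011), 365--403; arXiv:0906.1630.

\bibitem{DKS}
D.~Damanik, R.~Killip, and B.~Simon, \emph{Perturbations of orthogonal polynomials with periodic recursion coefficients}, Ann. of Math. \textbf{171} (2010), 1931--2010.

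\bibitem{EPY}
B.~Eichinger, F.~Puchhammer, and P.~Yuditskii, \emph{Jacobi flow on SMP matrices and Killip--Simon problem on two disjoint intervals}, Comput. Methods Funct. Theory \textbf{16} (2016), 3--41.

\bibitem{GNR}
F.~Gamboa, J.~Nagel, and A.~Rouault, \emph{Sum rules via large deviations: extension to polynomial potentials and the multi-cut regime}, J. Funct. Anal. \textbf{282} (2022); arXiv:2004.13566.

\bibitem{G}
G.~Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier \textbf{13} (1963), 203--210.

\bibitem{KS}
R.~Killip and B.~Simon, \emph{Sum rules for Jacobi matrices and their applications to spectral theory}, Ann. of Math. \textbf{158} (2003), 253--321.

\bibitem{M}
D.~Mumford, \emph{Tata Lectures on Theta II}, Birkh\"auser, Boston, 1984.

\bibitem{NPVY}
F.~Nazarov, F.~Peherstorfer, A.~Volberg, and P.~Yuditskii, \emph{On generalized sum rules for Jacobi matrices}, Int. Math. Res. Not. (2005), no.~3, 155--186; arXiv:math/0311469.

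\bibitem{S}
B.~Simon, \emph{Orthogonal polynomials with exponentially decaying recursion coefficients}, in: Probability and Mathematical Physics, CRM Proc. Lecture Notes, vol.~42, Amer. Math. Soc., Providence, 2007, 453--463.

\bibitem{T}
G.~Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Math. Surveys Monogr., vol.~72, Amer. Math. Soc., Providence, 2000.

\bibitem{Y}
P.~Yuditskii, \emph{Killip--Simon problem and Jacobi flow on GMP matrices}, Adv. Math. \textbf{323} (2018), 811--865; arXiv:1505.00972.

\end{thebibliography}

\end{document}
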